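\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Getzler's relation on $\Mbar_{1,4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain Getzler's relation among the codimension $2$ strata of
$\Mbar_{1,4}$ from the second Chern class of an extension of two line
bundles. The proof works in the Chow ring with integer coefficients.
\end{abstract}

\maketitle

This paper gives a short proof of the relation
\begin{equation} \label{G} \tag{$*$}
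12\delta_{2,2} - 4\delta_{2,3} - 2\delta_{2,4} + 6\delta_{3,4} +
\delta_{0,3} + \delta_{0,4} - 2\delta_\beta = 0
\end{equation}
in $H_4(\Mbar_{1,4},\Q)$, discovered by Getzler (Theorem 1.8 of
\cite{Getzler}). The notation is recalled in Section 1.

The idea is as follows. On a smooth curve of genus $1$, the line bundle
$\CO(p_1+p_2-p_3-2p_4)$ has no non-zero section, because its degree is
negative. If rational tails are contracted, this remains true on all of
$\Mbar_{1,4}$ outside one stratum, $\Delta_{\beta,12|34}$. We deduce that
the class of this stratum factors as
$$
\delta_{\beta,12|34} = \theta(\theta+\lambda) ,
$$
where $\lambda$ is the Hodge class and $\theta$ is an explicit divisor
class. Relation \eqref{G} is the sum of this identity over the three ways
of dividing four points into two pairs.

Getzler found \eqref{G} by combining a matrix of intersection numbers with
his calculation of the $S_4$-invariant cohomology of $\Mbar_{1,4}$.
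Pandharipande \cite{Pandharipande} showed that it is a rational
equivalence, by pushing forward a relation from a space of admissible
double covers. Katz \cite{Katz} derived it by virtual localization on
$\Mbar_{1,4}(\CP^1,2)$, as a sum over thirteen types of fixed locus. It
also follows from the relations which Pandharipande, Pixton and Zvonkine
extract from Witten's $3$-spin class (Example 3.6 of \cite{PPZ}). As in
\cite{Pandharipande} and \cite{Katz}, the geometry behind our proof is that
of degree $2$ functions on an elliptic curve. However, we need no space of
covers or maps, no virtual class and no Betti number, and there is only one
multiplicity to determine.

The closest results to ours are those of Battistella and Di Lorenzo
\cite{BDL} and of Newman \cite{Newman}. They determine the integral Chow
ring of $\Mbar_{1,4}$, by patching on a stack of Gorenstein curves and by
means of higher Chow groups respectively, and find that \eqref{G} holds
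integrally once the torsion class $12\lambda^2$ is added. In particular,
Newman obtains the relation by writing the components of $\delta_\beta$ as
polynomials in divisors and summing. We prove the same integral statement.
Our contribution is to get such a polynomial directly, as a Chern class,
without determining the Chow ring.

The method of combining a degeneracy locus with a test family is classical;
see Mumford \cite{Mumford} and Faber \cite{Faber}. On curves of compact
type, and with rational coefficients, our factorization becomes
$\theta^2=0$, a case of the known vanishing of the $(g+1)$st power of the
theta divisor (see \cite{CGJZ}). We do not use that result.

\section{Boundary divisors of $\Mbar_{1,4}$}

This section fixes notation and calculates the squares of the boundary
divisors; its contents are standard. We work over the complex numbers, in
the integral Chow ring $A^\bullet(\Mbar_{1,4})$ of the moduli stack
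\cite{EG}. As in \cite{Getzler}, the class $\delta_x$ of a closed stratum
$\Delta_x$ is its fundamental class as a stack. A reader interested only in
\eqref{G} may take rational coefficients throughout.

Let $\Delta_0$ be the divisor of curves with a non-separating node. If
$S\subset\{1,2,3,4\}$ and $|S|\ge2$, let $\Delta_S$ be the divisor of
curves with a node cutting off a subcurve of genus $0$ (a \emph{rational
tail}) whose marked points are those in $S$. We write $\delta_{ij}$ for
$\delta_{\{i,j\}}$, and put
$$
\delta_k = \sum_{|S|=k} \delta_S , \qquad k=2,3,4 .
$$

Near any stable curve, the parameters which smooth its nodes are part of a
system of coordinates on the moduli stack \cite{Knudsen}. Thus, strata
defined by disjoint sets of nodes meet transversally. The divisors
$\Delta_S$ and $\Delta_T$ meet only if $S$ and $T$ are nested or disjoint.
The first six cycles in \eqref{G} may therefore be written
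\begin{gather*}
\delta_{2,2} = \delta_{12}\delta_{34} + \delta_{13}\delta_{24} +
\delta_{14}\delta_{23} , \\
\delta_{2,3} = \delta_2\delta_3 , \quad
\delta_{2,4} = \delta_2\delta_4 , \quad
\delta_{3,4} = \delta_3\delta_4 , \quad
\delta_{0,3} = \delta_0\delta_3 , \quad
\delta_{0,4} = \delta_0\delta_4 .
\end{gather*}
The general point of the stratum $\Delta_{\beta,ij|kl}$ is a union of two
smooth rational curves meeting in two nodes, with $i,j$ marked on one and
$k,l$ on the other. This stratum is an irreducible surface, the image of
$\Mbar_{0,4}\times\Mbar_{0,4}$. The last cycle in \eqref{G} is
$$
\delta_\beta = \delta_{\beta,12|34} + \delta_{\beta,13|24} +
\delta_{\beta,14|23} .
$$

Let $\EE$ be the Hodge line bundle, and $\lambda=c_1(\EE)$. Both $\lambda$
and $\delta_0$ are pulled back from $\Mbar_{1,1}$. There, the discriminant
is a section of $\EE^{12}$ vanishing simply at the boundary and nowhere
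else, and the Weierstrass coefficients are sections of $\EE^4$ and $\EE^6$
without a common zero. Hence
\begin{equation} \label{modular}
\delta_0 = 12\lambda , \qquad 24\lambda^2 = 0 .
\end{equation}

In place of the universal stable curve, we use the flat family
$$
\pi : \CC \to \Mbar_{1,4}
$$
obtained from it by contracting all rational tails. (This is the pullback
of the universal curve under Hassett's reduction morphism to the moduli
stack of weighted stable curves with all four weights equal to $1/4$; see
Theorem 4.1 of \cite{Hassett}.) Each fibre of $\pi$ is a smooth curve of
genus $1$ or a cycle of rational curves, possibly of length one. Its
dualizing sheaf is trivial, so $\omega_\pi\cong\pi^*\EE$. The marked points
give sections $p_1,\dots,p_4$ of $\pi$ which avoid the nodes but may meet
each other. We also regard them as Cartier divisors on $\CC$. For $i\ne j$,
put
$$
d_{ij} = \sum_{S\supset\{i,j\}} \delta_S .
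$$

\begin{lemma} \label{sections}
We have $c_1(p_i^*\CO(p_i))=-\lambda$, and $c_1(p_j^*\CO(p_i))=d_{ij}$ for
$i\ne j$. If $i$ and $j$ are distinct elements of $S$, then
\begin{equation} \label{basic}
\delta_S(\lambda+d_{ij}) = 0 .
\end{equation}
\end{lemma}
\begin{proof}
The conormal bundle of $p_i$ is $p_i^*\omega_\pi\cong\EE$, which gives the
first formula.

The sections $p_i$ and $p_j$ coincide exactly over the divisors $\Delta_S$
with $i,j\in S$. To find the multiplicity, take a disc crossing $\Delta_S$
transversally at a general point. The stable family over this disc is a
smooth surface, in which the rational tail is a $(-1)$-curve crossed
transversally by the two sections at distinct points. When it is blown
down, the sections meet transversally. This gives the second formula.

Finally, $p_i=p_j$ over $\Delta_S$, so $d_{ij}$ and $-\lambda$ have the
same restriction to $\Delta_S$.
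\end{proof}

\begin{corollary} \label{squares}
We have
\begin{align*}
\delta_2(\lambda+\delta_2) &= 2\delta_{2,2} - \delta_{2,3} - \delta_{2,4} , \\
3\delta_3(\lambda+\delta_3) &= - \delta_{2,3} - 3\delta_{3,4} , \\
6\delta_4(\lambda+\delta_4) &= - \delta_{2,4} - 3\delta_{3,4} .
\end{align*}
\end{corollary}
\begin{proof}
For $k=2,3,4$, sum \eqref{basic} over all $S$ with $|S|=k$ and all pairs
$\{i,j\}\subset S$, and use
$\sum_{|S|=2}\delta_S^2=\delta_2^2-2\delta_{2,2}$ and
$\sum_{|S|=3}\delta_S^2=\delta_3^2$.
\end{proof}

\section{The class of the stratum $\Delta_{\beta,12|34}$}

We now identify $\delta_{\beta,12|34}$ with the second Chern class of a
vector bundle of rank $2$. All of the singular fibres of $\pi$ are handled
by one observation.

\begin{lemma} \label{chain}
Let $C$ be a fibre of $\pi$, and let $M$ be a line bundle on $C$ of
negative total degree. If $H^0(C,M)\ne0$, then $C$ is reducible, and
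contains a chain of components $A\ne C$ with $\deg(M|_A)\ge2$.
\end{lemma}
\begin{proof}
Let $s$ be a non-zero section. Since $\deg M<0$, it vanishes identically on
some component, so $C$ is a cycle of length at least two. Let $A$ be a
maximal chain of components on none of which $s$ vanishes identically. Then
$s|_A$ has finitely many zeros, and these include the two points where $A$
meets the rest of $C$.
\end{proof}

\begin{theorem} \label{factor}
Let $\theta=\lambda+d_{13}+d_{14}+d_{23}+d_{24}-d_{12}-d_{34}$. Then
$$
\delta_{\beta,12|34} = \theta(\theta+\lambda) \in A^2(\Mbar_{1,4}) .
$$
\end{theorem}
\begin{proof}
Step 1: \emph{The bundle.} Let $L=\CO_\CC(p_1+p_2-p_3)$. On a fibre of
$\pi$, the duals of $\CO(p_1)$, $\CO(p_1+p_2)$ and $L$ have negative total
degree, and degree at most $1$ on every subcurve. By Lemma \ref{chain} and
Serre duality, $\CO(p_1)$, $\CO(p_1+p_2)$ and $L$ have vanishing $H^1$ on
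every fibre. Their direct images are therefore vector bundles, of ranks
$1$, $2$ and $1$, whose formation commutes with base change. The first is
trivialized by the constant function $1$. Writing $N=\pi_*L$, we obtain
exact sequences
\begin{gather*}
0 \to \CO \to \pi_*\CO(p_1+p_2) \to p_2^*\CO(p_1+p_2) \to 0 , \\
0 \to N \to \pi_*\CO(p_1+p_2) \to p_3^*\CO(p_1+p_2) \to 0 .
\end{gather*}
By Lemma \ref{sections},
$$
c_1(N) = d_{12}-\lambda-d_{13}-d_{23} , \qquad
c_1(p_4^*L) = d_{14}+d_{24}-d_{34} ,
$$
so that $c_1(N^\vee\otimes p_4^*L)=\theta$. The bundle
$J=\pi_*\bigl(L/L(-2p_4)\bigr)$ of $1$-jets of $L$ at $p_4$ is an extension
$$
0 \to p_4^*L\otimes\EE \to J \to p_4^*L \to 0 .
$$
Hence $c_2(N^\vee\otimes J)=\theta(\theta+\lambda)$.

\smallskip
Step 2: \emph{The section.} Taking the jet at $p_4$ of a section of $L$
defines a map $N\to J$, that is, a section of $N^\vee\otimes J$. If it
vanishes at a point of $\Mbar_{1,4}$, then $\CO(p_1+p_2-p_3-2p_4)$ has a
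non-zero section on the fibre over that point. By Lemma \ref{chain}, this
line bundle has degree at least $2$ on some chain $A$, which must then
contain $p_1$ and $p_2$, and neither $p_3$ nor $p_4$. The two nodes at the
ends of $A$ together divide the stable curve into two subcurves of genus
$0$, marked by $\{1,2\}$ and $\{3,4\}$. So the point lies in
$\Delta_{\beta,12|34}$.

Thus $c_2(N^\vee\otimes J)$ restricts to zero on the complement of
$\Delta_{\beta,12|34}$. Since this stratum is irreducible of codimension
$2$, the excision sequence for Chow groups gives an integer $m$ such that
\begin{equation} \label{multiple}
\theta(\theta+\lambda) = m\,\delta_{\beta,12|34} .
\end{equation}

\smallskip
Step 3: \emph{The multiplicity.} We multiply \eqref{multiple} by
$\xi=\delta_{12}\delta_{34}$ and compare degrees. For this, we may use
rational coefficients, so that $\lambda^2=0$.

By \eqref{basic}, $\xi d_{12}=\xi d_{34}=-\xi\lambda$. If $i\in\{1,2\}$ and
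$j\in\{3,4\}$, then $\xi d_{ij}=\xi\delta_4$, since the other divisors
making up $d_{ij}$ do not meet $\Delta_{\{1,2\}}\cap\Delta_{\{3,4\}}$. It
follows that $\xi\theta=\xi(3\lambda+4\delta_4)$, and, by \eqref{basic}
again, that
$\xi\delta_4(\lambda+\delta_4)=\xi\delta_4(\lambda+d_{13})=0$. Therefore
$$
m\,\xi\delta_{\beta,12|34}
= 4\xi(3\lambda+4\delta_4)(\lambda+\delta_4)
= 12\,\xi\lambda\delta_4 = \xi\delta_0\delta_4 .
$$
Each of $\xi\delta_{\beta,12|34}$ and $\xi\delta_0\delta_4$ is a transverse
intersection, consisting of a single curve with four nodes. The dual graphs
of these curves, in which all vertices have genus $0$, are respectively
$$
\setlength{\unitlength}{1pt}\thicklines
\begin{picture}(125,66)(0,-8)
\put(60,25){\circle{32}}
\put(44,25){\line(-1,0){16}}
\put(28,25){\line(-1,1){13}}
\put(28,25){\line(-1,-1){13}}
\put(76,25){\line(1,0){16}}
\put(92,25){\line(1,1){13}}
\put(92,25){\line(1,-1){13}}
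\put(6,36){$1$}
\put(6,7){$2$}
\put(109,36){$3$}
\put(109,7){$4$}
\end{picture}
\qquad\qquad
\begin{picture}(105,66)(0,-8)
\put(24,25){\circle{32}}
\put(40,25){\line(1,0){18}}
\put(58,25){\line(1,1){16}}
\put(58,25){\line(1,-1){16}}
\put(74,41){\line(2,1){16}}
\put(74,41){\line(2,-1){16}}
\put(74,9){\line(2,1){16}}
\put(74,9){\line(2,-1){16}}
\put(94,46){$1$}
\put(94,30){$2$}
\put(94,14){$3$}
\put(94,-2){$4$}
\end{picture}
$$
Both curves have an automorphism group of order $2$, generated in the first
case by exchanging the two parallel edges, and in the second by reversing
the loop. Both intersections thus have degree $1/2$, and $m=1$.
\end{proof}

\section{Getzler's relation}

It remains to symmetrize Theorem \ref{factor} in the four marked points.

\begin{theorem} \label{relation}
In the integral Chow group $A^2(\Mbar_{1,4})$,
$$
12\delta_{2,2} - 4\delta_{2,3} - 2\delta_{2,4} + 6\delta_{3,4} +
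\delta_{0,3} + \delta_{0,4} - 2\delta_\beta + 12\lambda^2 = 0 .
$$
In particular, \eqref{G} holds in $A^2(\Mbar_{1,4})\otimes\Q$ and in
$H_4(\Mbar_{1,4},\Q)$.
\end{theorem}
\begin{proof}
Collecting the coefficient of each $\delta_S$ in $\theta$, we find that
$\theta=\eps+\rho+\lambda$, where
$$
\eps = \delta_2 - 2(\delta_{12}+\delta_{34}) , \qquad
\rho = \delta_3 + 2\delta_4 .
$$
Since
$(\delta_{12}+\delta_{34})(\delta_{13}+\delta_{14}+\delta_{23}+\delta_{24})=0$,
we have $\eps^2=\delta_2^2$, and Theorem \ref{factor} reads
$$
\delta_{\beta,12|34} = \delta_2^2 + \eps(2\rho+3\lambda) +
(\rho+\lambda)(\rho+2\lambda) .
$$
On the right, only $\eps$ depends on the division of $\{1,2,3,4\}$ into two
pairs, and its three values add up to $\delta_2$. Hence
\begin{align*}
\delta_\beta
&= 3\delta_2^2 + \delta_2(2\rho+3\lambda) + 3(\rho+\lambda)(\rho+2\lambda) \\
&= 3\delta_2(\lambda+\delta_2) + 3\delta_3(\lambda+\delta_3) +
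12\delta_4(\lambda+\delta_4) \\
&\qquad {} + 2\delta_{2,3} + 4\delta_{2,4} + 12\delta_{3,4} +
6\lambda(\delta_3+\delta_4) + 6\lambda^2 \\
&= 6\delta_{2,2} - 2\delta_{2,3} - \delta_{2,4} + 3\delta_{3,4} +
6\lambda(\delta_3+\delta_4) + 6\lambda^2 ,
\end{align*}
where the last step is Corollary \ref{squares}. Multiplying by $2$ and
using $12\lambda=\delta_0$ gives the integral relation. By \eqref{modular},
the term $12\lambda^2$ vanishes with rational coefficients, and the cycle
map gives the relation in homology.
\end{proof}

\end{document}
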